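# Sharp Sample Complexity for Sparse Inverse Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse optimal transport (iOT) estimates a ground cost from matched pairs drawn from an entropic optimal coupling. Andrade, Peyré and Poon proved that, under an irrepresentability condition, the $\ell^1$-penalized estimator finds the support of a sparse cost parameter $\widehat A$ from about $\exp(K\|\widehat A\|_1/\epsilon)\lambda^{-2}$ samples. Here $\epsilon$ is the entropic parameter and $\lambda$ is the penalty. We remove the exponential factor from this bound. Our sample size consists of the usual Lasso term of order $\lambda^{-2}$, with its optimal constant, and a term of order $\lambda^{-1}$ that accounts for the unknown marginals. The second term is polynomial in $1/\epsilon$ for Lipschitz costs in fixed dimension, whatever the marginals. We show that no estimator can improve it by more than logarithmic factors. The result also covers unbounded models. For Gaussians in dimension $d$, in the graphical Lasso regime, we locate a phase transition at $n=\epsilon^{-d/2}$.

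## 1 Introduction

Optimal transport turns a ground cost into a matching. In many applications the matching is observed and the cost is the unknown. If the cost combines a few features out of a large dictionary, one wants to know how many matched pairs are needed to identify these features. The available guarantee grows exponentially as the entropic noise decreases, so it says little about sharp matchings. This paper determines what the sample size depends on.

### 1.1 Previous Works

**Entropic Optimal Transport.** Rigollet and Stromme (2022) obtained parametric rates for empirical entropic couplings from strong convexity of the dual problem, with constants exponential in $1/\epsilon$. Stromme (2024) and González-Sanz, Nutz and Stromme (2026) obtained polynomial constants. Their $1/n$ rates concern independent samples from the two marginals, and require regular densities on connected supports. We exploit the pairing of the samples and need no such hypothesis.

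**Inverse Optimal Transport.** The convex likelihood formulation is due to Dupuy and Galichon (2014), and its $\ell^1$ version to Carlier, Dupuy, Galichon and Sun (2023). Statisticians know the model as a semiparametric association model (Osius, 2009). The closest work to ours is Andrade, Peyré and Poon (2023), cited below as [APP]. For compact spaces, a non-degenerate certificate and $\lambda$ below an unspecified threshold, it proves support recovery when
$$n\gtrsim \exp(K\|\widehat A\|_1/\epsilon)\,\lambda^{-2}\log(1/\delta)\quad\text{and}\quad n\gtrsim\log(2s),$$
where $s$ is the number of features. Later work gives parameter error bounds for unbalanced transport (Andrade, Peyré and Poon, 2025) and for unregularized data (Peyré, Poon and Tron, 2026). Dong et al. (2026) study support recovery on finite spaces with known marginals. Their constants involve the smallest entry of the coupling, which can be exponentially small.

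**Model selection.** The irrepresentability condition is classical for the Lasso (Zhao and Yu, 2006), as are its local asymptotics (Knight and Fu, 2000). Our last step is the primal-dual witness argument of Wainwright (2009), in the fixed point form of Ravikumar et al. (2011). The new part is the analysis of the empirical transport problem that feeds into it.

### 1.2 Contributions

The main result, Theorem 2, gives support recovery for every $\epsilon>0$, with explicit conditions on $\lambda$ and $n$. It rests on a uniform expansion of the empirical gradient (Proposition 3), whose proof uses neither a lower bound on the curvature of the dual problem nor a spectral gap. Proposition 4 shows that the assumptions of [APP] suffice and bounds the constants.

We then prove converses. Proposition 5 shows that the leading constant is exact and that the certificate is necessary. Theorem 6 shows that the $\lambda^{-2}$ term and the $\lambda^{-1}$ term are both needed by any estimator. In particular, iOT with unknown marginals can be much harder than the corresponding Lasso.

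Finally, Proposition 7 covers Gaussian marginals, which the sample complexity theorem of [APP] excludes. Theorem 8 finds the critical exponent of $\epsilon$ in that case.

Throughout, $K$ is a large universal constant that may change between occurrences, and $\lesssim$ hides such a constant. For vectors of $\mathbb R^s$, $|\cdot|$ is the maximum norm. We write $\pi(\varphi)=\int\varphi\,d\pi$.

## 2 Inverse optimal transport

**The forward problem.** Let $\alpha,\beta$ be probability measures on Polish spaces $X,Y$, and let $\mathcal U(\alpha,\beta)$ be the set of their couplings. As in [APP], we set
$$\mathrm{Sink}(c,\epsilon)=\operatorname*{argmax}_{\pi\in\mathcal U(\alpha,\beta)}\ \pi(c)-\tfrac\epsilon2\mathrm{KL}(\pi|\alpha\otimes\beta).$$

**The inverse problem.** Given features $\mathbf C=(\mathbf C_1,\dots,\mathbf C_s)$ on $X\times Y$, let $c_A=A\cdot\mathbf C$. The data come from $\hat\pi=\mathrm{Sink}(c_{\widehat A},\epsilon)$, where $\widehat A\ne0$, $\alpha$ and $\beta$ are unknown. We write $I$ for the support of $\widehat A$, and $k=|I|$.

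**The loss function.** For a probability measure $\pi'$ with marginals $\alpha',\beta'$, let
$$\mathcal L(A,\pi')=W_{\pi'}(A)-\pi'(c_A),\qquad W_{\pi'}(A)=\max_{\pi\in\mathcal U(\alpha',\beta')}\pi(c_A)-\tfrac\epsilon2\mathrm{KL}(\pi|\alpha'\otimes\beta').\tag{1}$$

### 2.1 Invariances and assumptions

Call a function *additive* if it has the form $f\oplus g:(x,y)\mapsto f(x)+g(y)$. The loss is unchanged when additive functions are added to the features. We use this freedom to centre the features under $\hat\pi$.

**Assumption 1.** We have $\hat\pi=p\,\alpha\otimes\beta$, where $\log p-2c_{\widehat A}/\epsilon$ is additive. There are $S_1,\dots,S_s\in L^2(\hat\pi)$ such that each $\mathbf C_j-S_j$ is additive and $\mathbb E_{\hat\pi}[S\mid x]=\mathbb E_{\hat\pi}[S\mid y]=0$.

The vector $S$ is the efficient score of the model. The next assumption names three scales of the problem, for a sample size $n$ and a level $\delta\in(0,1/2)$.

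**Assumption 2.** There are numbers $N,D\ge1$ and $B>0$, and sets $X_0\subset X$ and $Y_0\subset Y$, with the following properties.

1. On $X_0\times Y_0$ we have $p(x,y)\le\min(a(x),b(y))$, where $\int_{X_0}a\,d\alpha\le N$ and $\int_{Y_0}b\,d\beta\le N$.
2. On $X_0\times Y_0$ we have $|\log p|+|S|/B\le D$.
3. The set $\mathcal B=(X_0\times Y_0)^c\cup\{|S|>B\}$ satisfies $\int_{\mathcal B}e^{2|S|/B}d\hat\pi\le\delta/n$.

Roughly, $N$ counts the distinguishable conditional laws of $\hat\pi$, $D$ is the range of $\log p$, and $B$ is the size of the score. Both assumptions hold automatically in the setting of [APP] (Proposition 4).

### 2.2 The finite sample problem

We observe i.i.d. pairs $(x_i,y_i)\sim\hat\pi$, $i\le n$, with empirical measure $\hat\pi_n$. The estimator is that of [APP]:
$$A_n\in\operatorname*{argmin}_{A\in\mathbb R^s}\ \lambda\|A\|_1+\mathcal L(A,\hat\pi_n).\tag{2}$$

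## 3 The certificate for sparsistency

Let $H=\hat\pi(SS^\top)$, and assume that $H_{II}$ is invertible.

**Definition.** The certificate is
$$z^*=H_{:,I}H_{II}^{-1}\operatorname{sign}(\widehat A)_I.\tag{3}$$
It is *non-degenerate* if $\gamma:=1-\max_{j\notin I}|z^*_j|>0$.

**Proposition 1.** For compact spaces and continuous features, $\nabla^2W_{\hat\pi}(\widehat A)=\frac2\epsilon H$. Hence (3) is the certificate of [APP].

*Proof.* By [APP], $\nabla W_{\hat\pi}(A)=\pi_A(\mathbf C)$, and the density $p_A$ of $\pi_A=\mathrm{Sink}(c_A,\epsilon)$ is differentiable in $A$. At $\widehat A$, the function $\frac\epsilon2\partial_j\log p_A$ differs from $\mathbf C_j$ by an additive function. Its conditional means vanish because the marginals are fixed, so it equals $S_j$. Thus $\partial_j\pi_A(\mathbf C_l)=\frac2\epsilon\hat\pi(S_j\mathbf C_l)=\frac2\epsilon H_{jl}$. ∎

The following quantities are those of a Lasso with design covariance $H$:
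$$\sigma^2=\max_jH_{jj},\qquad\kappa=\|H_{II}^{-1}\|_{\infty\to\infty},\qquad M=1+\|H_{I^cI}H_{II}^{-1}\|_{\infty\to\infty},$$
$$S_j^\perp=S_j-H_{jI}H_{II}^{-1}S_I,\qquad V=\max_{j\notin I}\frac{\hat\pi((S_j^\perp)^2)}{(1-|z_j^*|)^2}\le\frac{\sigma^2}{\gamma^2}.$$
Maxima over an empty set are zero.

## 4 Sample complexity bounds

Set $\ell=\log(2s/\delta)$ and $t=\log(2sn^3/\delta)$.

**Theorem 2.** Suppose that Assumptions 1 and 2 hold and that $z^*$ is non-degenerate. Let $\theta\in(0,1)$ and
$$\lambda_0=\frac1K\min\Big\{\frac{\theta\gamma}{MBk\kappa},\ \frac{\min_{j\in I}|\widehat A_j|}{\epsilon\kappa}\Big\}.$$
If $0<\lambda\le\lambda_0$ and
$$n\ge\max\Big\{\frac{2V\ell}{(1-\theta)^2\lambda^2},\ \ \frac{\sigma^2\ell}{\lambda_0\lambda},\ \ \frac{KMB\,ND\,t}{\theta\gamma\lambda}\Big\},\tag{4}$$
then, with probability at least $1-K\delta$, problem (2) has a unique solution, and
$$\operatorname{sign}(A_n)=\operatorname{sign}(\widehat A),\qquad |A_n-\widehat A|\lesssim\epsilon\kappa\big(\lambda+\sigma\sqrt{\ell/n}\big).$$

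The first two terms of (4) depend only on $H$, the signs and $\lambda_0$, and both are $O(\sigma^2\ell/(\gamma\lambda)^2)$ for fixed $\theta$. The third term is the price of not knowing the marginals.

**Main idea behind Theorem 2.** We show that the empirical gradient is close to the gradient of a least squares problem. Let
$$\bar S=\hat\pi_n(S),\qquad\nu=\sigma\sqrt{\ell/n},\qquad\rho=NDt/n.$$

**Proposition 3.** Suppose that Assumptions 1 and 2 hold and that $Nt/n\le1/K$. With probability at least $1-K\delta$, we have $|\bar S|\lesssim\nu+B\rho$ and, for all $u$ with $\|u\|_1\le1/(4B)$,
$$\nabla\mathcal L(\widehat A+\tfrac\epsilon2u,\hat\pi_n)=Hu-\bar S+R(u),\qquad|R(u)|\le K_0B\big(\rho+u^\top Hu+\nu\|u\|_1\big).\tag{5}$$
Here $K_0\ge1$ is universal.

The proof, in Appendix A, never estimates the error on the dual potentials. It uses three observations.

First, $p(1+v\cdot S)$ is again the density of a coupling of $\alpha$ and $\beta$ when $v$ is small.

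Second, the samples are paired. The marginal errors of this density on the sample can therefore be cancelled, up to a remainder of mass about $N/n$, by a correction of energy about $N/n$. This holds however poorly connected $\hat\pi$ is.

Third, the resulting lower bound on the dual objective is *linear* in $v$. Using it at the $2s$ vertices of an $\ell^1$ ball gives a gradient bound of order $1/n$, uniformly in $u$.

### 4.1 Dependence on $\epsilon$

**Proposition 4.** Let $X,Y$ be compact and let the features be continuous with $\|\mathbf C_j\|_\infty\le1$. Then Assumption 1 holds with $\sigma\le1$. Assumption 2 holds for all $n$ and $\delta$, with $D=1+8\|\widehat A\|_1/\epsilon$ and $B\lesssim N$, where $N$ can be chosen as follows.

1. In all cases, $N=e^{8\|\widehat A\|_1/\epsilon}$.
2. If $c_{\widehat A}$ is $L$-Lipschitz in $x$, and $X$ splits into $m$ sets of diameter at most $\epsilon/(4L)$, then $N=em$.
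3. If $c_{\widehat A}(x,y)=x^\top\widehat Ay$ with $\widehat A$ of rank $r$, and $\|x\|_2,\|y\|_2\le R$, then $N=e\big(1+3R\sqrt{\|\widehat A\|_{\rm op}/\epsilon}\big)^r$.

Suppose moreover that the features are the products $x_iy_j$ on unit balls, and that $\alpha,\beta$ have bounded densities. Then, for $\epsilon\le1$, the smallest eigenvalue of $H$ is at least $\epsilon^4$ times a positive constant independent of $\epsilon$.

In the setting of [APP], it is therefore enough that $\lambda\le\lambda_0$ and
$$n\gtrsim\frac{\log(2s/\delta)}{\gamma^2\lambda^2}+\frac{MN^2(1+\|\widehat A\|_1/\epsilon)\log(sn/\delta)}{\gamma\lambda}.\tag{6}$$
The $\lambda^{-2}$ term carries no exponential factor, even without regularity. For Lipschitz costs in fixed dimension, the second term has none either. Under the last hypothesis of Proposition 4, the quantities $\kappa$, $M$ and $\gamma/\lambda_0$ are also polynomial in $1/\epsilon$. Some hypothesis is needed for this last point, since $H$ itself can be exponentially small for discrete marginals.

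### 4.2 Lower bounds

**Proposition 5.** Fix an instance as in Proposition 4 with $H\succ0$, without assuming non-degeneracy. If $\sqrt n\,\lambda\to\bar\lambda\in(0,\infty)$, then
$$\mathbb P\big(\operatorname{sign}(A_n)=\operatorname{sign}(\widehat A)\big)\to\mathbb P\big(|z^*_{I^c}+G/\bar\lambda|\le1\big),$$
where $G$ is a centred Gaussian vector with the covariance of $(S^\perp_j)_{j\notin I}$. If $\lambda\to0$, $\sqrt n\,\lambda\to\infty$ and $|z^*_{I^c}|>1$, the probability tends to $0$.

For a degenerate certificate, the limit is at most $1/2$. For a non-degenerate one, the limiting failure probability is at least $\mathbb P(\mathcal N(0,1)>\bar\lambda/\sqrt V)$. Making it smaller than $\delta$ requires $\bar\lambda^2\ge(2-o(1))V\log(1/\delta)$ as $\delta\to0$. The constant $2V$ in (4) is thus exact for every instance.

The next result applies to all estimators.

**Theorem 6.** Let $\epsilon>0$ and $0<\lambda\le1/K$. In each case below there are fixed finite spaces, fixed features, and a finite family of instances $(\alpha,\beta,\widehat A)$. Every instance satisfies Assumptions 1 and 2, with $k\le2$, $M\le2$, $\gamma\ge1/2$, $B\asymp1$, and $\lambda\le\lambda_0$ for $\theta=1/2$. For the stated values of $n$, every estimator of the support fails with probability at least $1/3$ on some instance of the family.

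1. For any $s\ge4$, there is such a family with $N,D,V\asymp1$, and failure occurs for $n\le\dfrac{\log s}{K\lambda^2}$.
2. For any $N,D$ with $K\log(N/\lambda)\le D\le N/K$, there is such a family with these values of $N,D$, with $s=2$ and $\sigma^2\asymp\lambda$. Assumption 2 holds whenever $n/\delta\le(N/\lambda)^{10}$, and failure occurs for $n\le\dfrac{ND}{K\lambda\log N}$.

On the second family, the first two terms of (4) are $O(1/\lambda)$ for fixed $\delta$. Theorem 2 then gives success with $n\asymp ND\log(N/\lambda)/\lambda$. So $\ell^1$-iOT is minimax optimal there up to two logarithmic factors, and the full product $ND/\lambda$ is needed.

## 5 Gaussian distributions

Let $\alpha=\beta=\mathcal N(0,\mathrm{Id}_d)$ and $\mathbf C_j(x,y)=x^\top U_jy$. Other invertible covariances reduce to this case by a linear change of variables. We identify $A$ with the matrix $\sum_jA_jU_j$.

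**Proposition 7.** Let $T=(1+\|\widehat A\|_{\rm op}/\epsilon)(d+t)$. Assumptions 1 and 2 hold with $B\asymp\sigma t$, $D\lesssim T$ and $N\le(KT)^{\operatorname{rank}(\widehat A)/2}$.

### 5.1 The limit of small $\epsilon$

Take the symmetric features $U_{ij}=\frac12(e_ie_j^\top+e_je_i^\top)$, $i\le j$, and fix $\widehat A\succ0$. As $\epsilon\to0$, the certificate converges to that of the graphical Lasso, as observed in [APP]. This limit is (3) with $H$ replaced by the quadratic form $U\mapsto\operatorname{tr}(\widehat A^{-1}U\widehat A^{-1}U)$.

The natural scale of $\lambda$ in this regime is $\epsilon$. Theorem 2 and Proposition 7 then ask for $n\approx\epsilon^{-d/2-1}$. The symmetry of the model allows us to remove the factor $D$ and reach the exact exponent.

**Theorem 8.** Assume that the graphical Lasso certificate is non-degenerate. Let $\lambda=\epsilon/\log^2(1/\epsilon)$ and $n=\lceil\epsilon^{-\xi}\rceil$ with $\xi>0$ fixed. As $\epsilon\to0$:

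1. If $\xi>d/2$, then $\mathbb P(\operatorname{sign}(A_n)=\operatorname{sign}(\widehat A))\to1$ and $A_n\to\widehat A$ in probability.
2. If $\xi<d/2$, then $A_n\to0$ in probability.

The second statement concerns the value of the estimator (2) at this $\lambda$. It is not a lower bound for other estimators.

## Conclusion

The sample size needed by $\ell^1$-iOT is that of the Lasso, plus a term $ND/\lambda$ caused by the unknown marginals. Neither term can be dropped. Three questions remain open here. Our bounds on the second term differ by logarithmic factors. Its optimality holds in the worst case, and particular instances can do better, as Theorem 8 shows. Finally, $\lambda_0$ scales like $1/k$, which leads to $n\gtrsim k^2\log s$, and we have not shown that this power of $k$ is necessary.

## A Proof of Proposition 3

Rescale the features so that $B=1$, and let $\eta=Nt/n$. Then $t/n\le\eta\le\rho$. We write $\varphi_{ij}=\varphi(x_i,y_j)$. For an additive array $h_{ij}=f_i+g_j$, we write $\bar h=\frac1n\sum_ih_{ii}$. This is the integral of $h$ against any coupling of the empirical marginals.

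We use two published inequalities, valid for $t\ge1$.

**Bernstein's inequality** (Pinelis and Sakhanenko, 1986). Take $m$ i.i.d. centred variables in a Hilbert space, with norm at most $b$ and second moment at most $v$. With probability at least $1-2e^{-t}$, their average has norm $\lesssim\sqrt{vt/m}+bt/m$. For real variables the bound is $\sqrt{2vt/m}+bt/m$. We often use the following special case.

(∗) An average of at least $n/4$ i.i.d. variables in $[0,K]$ with mean $\lesssim\eta$ is $\lesssim\eta$, with probability at least $1-2e^{-t}$.

**The U-statistic inequality** (Giné, Latała and Zinn, 2000). Let $Z_i$ be i.i.d. Let $F$ be a bounded kernel whose means in each variable vanish, and whose second moments in each variable are at most $F_*^2$. With probability at least $1-Ke^{-t}$,
$$\Big|\sum_{i\ne j}F(Z_i,Z_j)\Big|\lesssim n\|F\|_2\,t+\sqrt n\,F_*t^{3/2}+\|F\|_\infty t^2.$$

### A.1 Truncation and concentration bounds

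Let $X_1=\{x\in X_0:a(x)\le n/t\}$ and $\omega_X=\min(1,at/n)1_{X_0}$. Define $Y_1$ and $\omega_Y$ likewise. Then $\alpha(\omega_X)\le\eta$, and $\omega_X=1$ on $X_0\setminus X_1$. The set $\mathcal G=(X_1\times Y_1)\setminus\mathcal B$ satisfies
$$\int_{\mathcal G^c}(1+|S|+|S|^2)\,d\hat\pi\lesssim\eta,\qquad p1_{\mathcal G}\le\frac nt\min(\omega_X,\omega_Y),\qquad\int_{\mathcal G}p^2\,d\alpha\,d\beta\le N.\tag{7}$$
Let $\mathsf m$ be the measure on $[n]^2$ with weights $p_{ij}/(n(n-1))$. Let $\mu$ be its restriction to $E=\{(i,j):i\ne j,\ (x_i,y_j)\in\mathcal G\}$.

**Lemma 9.** With probability at least $1-K\delta$, the following hold.

1. No $(x_i,y_i)$ lies in $\mathcal B$, and $\mathsf m(e^{2|S|}1_{\mathcal B})\le1/n$.
2. $\hat\pi_n(\omega_X\oplus\omega_Y)\lesssim\eta$ and $|\bar S|\lesssim\nu+\eta$.
3. $|\mu(1)-1|+|\mu(S)|\lesssim\eta$, and all entries of $\mu(SS^\top)-H$ are $\lesssim\nu+\eta$ in absolute value.

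*Proof.* Item 1 follows from Assumption 2.3 and Markov's inequality, since $(x_i,y_j)\sim\alpha\otimes\beta$ for $i\ne j$. Item 2 follows from (∗), and from Bernstein's inequality for $S_j1_{\mathcal B^c}$, whose mean is at most $\delta/n$ in absolute value.

For item 3, let $\varphi$ be one of $1$, $S_j$, $S_jS_l$. Put $F=p\varphi1_{\mathcal G}$, $F_X=\int F\,d\beta$ and $F_Y=\int F\,d\alpha$. Hoeffding's decomposition gives
$$\mu(\varphi)=\hat\pi(\varphi1_{\mathcal G})+(\hat\pi_n-\hat\pi)(F_X\oplus F_Y)+U,$$
where $U$ is a normalized degenerate U-statistic. By (7), the first term is $\hat\pi(\varphi)+O(\eta)$. Also by (7), the kernel of $U$ has squared $L^2$ norm $\lesssim N$, while its supremum and its conditional second moments are $\lesssim n/t$. Hence $|U|\lesssim\sqrt N\,t/n\le\eta$ with probability $1-Ke^{-2t}$.

We have $|F_X|\le1$. For $\varphi=1$ or $S_j$, the conditional mean $\mathbb E[\varphi\mid x]$ is the constant $\hat\pi(\varphi)$. So (7) gives $\|F_X-\hat\pi(\varphi)\|_{L^1(\alpha)}\lesssim\eta$, and $F_X$ has variance $\lesssim\eta$. For $\varphi=S_jS_l$, its variance is at most $\alpha(|F_X|)\le\sigma^2$. The same holds for $F_Y$. Bernstein's inequality at level $2\ell$ and a union bound finish the proof. ∎

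### A.2 A lower bound on the dual objective

**Lemma 10.** With probability at least $1-K\delta$, for all $v$ with $\|v\|_1\le1/2$ and all $h=f\oplus g$ with $\|f\|_\infty,\|g\|_\infty\le12D$,
$$\mu\big((1+v\cdot S)e^h\big)\ge1+\bar h-K\rho.\tag{8}$$

*Proof.* The inequality is affine in $v$, so it is enough to treat each $v=\pm e_j/2$ with failure probability $K\delta/s$. Fix such a $v$. Let $q=p(1+v\cdot S)1_{\mathcal G}$, $\mu_q=(1+v\cdot S)\mu$ and $\psi(h)=e^h-1-h$. Lemma 9 gives $\mu_q(1)\ge1-K\eta$. It remains to show that
$$G:=\sup_{f,g}\big[\bar h-\mu_q(h)-\mu_q(\psi(h))\big]\lesssim\rho.$$

**Step 1: splitting the sample.** Let $m=\lfloor n/3\rfloor$. For disjoint sets $J_1,J_2,J_3\subset[n]$ of size $m$, let $\pi_3$ be the empirical measure of the pairs indexed by $J_3$. Set
$$\xi_X(x)=1-\int q(x,y')\,d\pi_3(x',y'),\qquad\xi_Y(y)=1-\int q(x',y)\,d\pi_3(x',y'),$$
$$G_J=\sup_{f,g}\Big[\frac1m\sum_{i\in J_1}f_i\xi_X(x_i)+\frac1m\sum_{j\in J_2}g_j\xi_Y(y_j)-\frac1{m^2}\sum_{J_1\times J_2}q_{ij}\psi(h_{ij})\Big].$$
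The bracket defining $G$ is the average of this bracket over all triples $J$. Hence $G$ is at most the average of the $G_J$. We now fix $J$.

**Step 2: an exact coupling.** By Assumption 1 and (7), the marginal densities $r_X,r_Y$ of $q$ are at most $3/2$ and are within $K\eta$ of $1$ in $L^1$. We round $q$ as in Altschuler, Weed and Rigollet (2017).

Let $q_1=q/(\max(1,r_X)\max(1,r_Y))$, whose marginal densities $r'_X,r_Y'$ are at most $1$. Put
$$q^*=q_1+\frac{(1-r'_X)\otimes(1-r_Y')}{1-\int q_1},$$
omitting the last term if $\int q_1=1$. That term has $L^2$ norm at most $1$. So $\pi^*=q^*\alpha\otimes\beta$ is a coupling of $\alpha$ and $\beta$, and
$$\|q-q^*\|_{L^1}\lesssim\eta,\qquad\|q^*\|_{L^2}^2\lesssim N,\qquad p1_{\mathcal G}\le\tfrac92q^*.$$

**Step 3: a kernel of small norm.** Write the singular value decomposition $q^*=1+\sum_r\varsigma_r\phi_r\otimes\chi_r$. Here $0<\varsigma_r\le1$, and $(\phi_r)$, $(\chi_r)$ are orthonormal and centred. The functions
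$$e_r^\pm(x,y)=\frac{\phi_r(x)\pm\chi_r(y)}{\sqrt{2(1\pm\varsigma_r)}}$$
are orthonormal in $L^2(\pi^*)$. We omit $e_r^-$ when $\varsigma_r=1$, in which case $\phi_r(x)=\chi_r(y)$ holds $\pi^*$-a.s. Define
$$\Gamma(z,z')=\sum_r\varsigma_r\big(e_r^+(z)e_r^+(z')-e_r^-(z)e_r^-(z')\big).$$
Related kernels appear in the second-order chaos of Harchaoui, Liu and Pal (2024).

We have $\|\Gamma\|^2_{L^2(\pi^*\otimes\pi^*)}\le2\sum_r\varsigma_r^2\lesssim N$. Moreover,
$$\mathbb E_{\pi^*}[e_r^\pm\mid x]=\sqrt{(1\pm\varsigma_r)/2}\;\phi_r(x),\qquad\mathbb E_{\pi^*}[e_r^\pm\mid y]=\pm\sqrt{(1\pm\varsigma_r)/2}\;\chi_r(y).$$
Therefore, for $\pi^*$-a.e. $z'=(x',y')$,
$$\mathbb E_{\pi^*}[\Gamma(\cdot,z')\mid x]=q^*(x,y')-1,\qquad\mathbb E_{\pi^*}[\Gamma(\cdot,z')\mid y]=q^*(x',y)-1.\tag{9}$$

**Step 4: the correction.** Let $\mathcal G'=\{z'\in\mathcal G:\|\Gamma(\cdot,z')\|^2_{L^2(\pi^*)}\le n/t\}$. Since $p1_{\mathcal G}\lesssim q^*$, Markov's inequality gives $\hat\pi(\mathcal G'^c)\lesssim\eta$. Set
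$$w_0=-\int_{\mathcal G'}\Gamma(\cdot,z')\,d(\pi_3-\hat\pi)(z'),\qquad w=w_01_{|w_0|\le1}.$$
The bounds in this step hold with probability $1-Ke^{-t}$.

Bernstein's inequality in $L^2(\pi^*)$ gives $\pi^*(w_0^2)\lesssim\eta$. By (9) and (∗),
$$\Big\|\xi_X-\int q^*w_0\,d\beta\Big\|_{L^1(\alpha)}\le2(\pi_3+\hat\pi)(\mathcal G'^c)+\iint|q-q^*|(x,y')\,d\alpha(x)\,d\pi_3(x',y')\lesssim\eta.$$
Also $\pi^*(|w-w_0|)\le\pi^*(w_0^2)$, and replacing $q^*$ by $q$ costs $O(\eta)$ because $|w|\le1$. Hence
$$\int qw^2\,d\alpha\,d\beta\lesssim\eta,\qquad\|\zeta\|_{L^1(\alpha)}\lesssim\eta,\quad\text{where }\zeta=\xi_X-\int qw\,d\beta.\tag{10}$$
The analogous bound holds for $\xi_Y$.

**Step 5: discretizing the correction.** The function $w$ depends only on the pairs in $J_3$. Let $e(x)=\int qw^2\,d\beta\le3/2$. Fix $i\in J_1$ and condition on $x_i$ and the pairs in $J_3$. The variables $(qw)_{ij}$, $j\in J_2$, are i.i.d. By (7), they are bounded by $\frac32\omega_X(x_i)n/t$ and have second moment at most $\frac32\omega_X(x_i)e(x_i)n/t$. The same is true of $(qw^2)_{ij}$. Bernstein's inequality gives
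$$\Big|\frac1m\sum_{j\in J_2}(qw)_{ij}-\int(qw)(x_i,\cdot)\,d\beta\Big|+\frac1m\sum_{j\in J_2}(qw^2)_{ij}\lesssim e(x_i)+\omega_X(x_i).$$
Applied over $J_3$ given $x_i$, it also gives $|\xi_X(x_i)|\le K$, and so $|\zeta(x_i)|\le K$.

Take a union bound over $i$, and apply (∗) to $\min(|\zeta|,K)+e+\omega_X$, using (10). With probability $1-Kne^{-t}$,
$$\frac1m\sum_{i\in J_1}\Big|\xi_X(x_i)-\frac1m\sum_{j\in J_2}(qw)_{ij}\Big|\lesssim\eta,\qquad\frac1{m^2}\sum_{J_1\times J_2}(qw^2)_{ij}\lesssim\eta,$$
and similarly for the columns. For $|w|\le1$ we have $wh-\psi(h)\le(1+w)\log(1+w)-w\le w^2$. Consequently,
$$G_J\le KD\eta+\sup_h\frac1{m^2}\sum_{J_1\times J_2}q_{ij}\big(w_{ij}h_{ij}-\psi(h_{ij})\big)\le K\rho.$$

**Step 6: averaging.** We always have $G_J\lesssim Dn$. By convexity, $\mathbb E(G-K\rho)_+\lesssim Dn^2e^{-t}$. Since $\rho\ge D/n$, Markov's inequality gives $\mathbb P(G>(K+1)\rho)\lesssim n^3e^{-t}\le\delta/s$. ∎

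### A.3 The gradient expansion

We work on the events of Lemmas 9 and 10. Fix $\|u\|_1\le1/4$, and write $\phi=u\cdot S$ and $Q=\mu(\phi^2)$. On $E$ we have $|\phi|\le1/4$.

The optimal empirical coupling for the parameter $\widehat A+\frac\epsilon2u$ is $P=e^{\phi+h}\mathsf m$ for some additive $h$. The gradient in (5) equals $P(S)-\bar S$.

By Assumption 2.2, $P_{ij}P_{kl}/(P_{il}P_{kj})\in[e^{-4D},e^{4D}]$. Summing over $k,l$ gives $|\log(n^2P_{ij})|\le4D$, so $|h|\le6D$. Thus $h=f\oplus g$ with $\|f\|_\infty,\|g\|_\infty\le12D$, and (8) applies to $h$ and $h/2$.

**An upper bound.** Let $D_+\le D$ be the supremum of $(\log p)_+$ on $X_0\times Y_0$. Set
$$h^0_{ij}=-D_+(1_{x_i\notin X_1}+1_{y_j\notin Y_1}),\qquad\varphi=(1+|S|)1_{E^c}.$$
From $y\le e^y-1$ we get $P(\varphi)+\bar h^0-\bar h\le\mathsf m(e^{\phi+\varphi+h^0})-1$. By Lemma 9, $-\bar h^0\lesssim D_+\eta$. We split the right side into four parts, each bounded by Lemma 9.

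- The set $E$ contributes $\mu(e^\phi)\le1+K\eta+Q$.
- Pairs in $\mathcal B$ contribute at most $e/n$.
- The other pairs with $x_i\notin X_1$ or $y_j\notin Y_1$ satisfy $pe^{h^0}\le1$, so they contribute $O(\eta)$.
- Diagonal pairs in $\mathcal G$ satisfy $p_{ii}\le\omega_X(x_i)n/t$, so they contribute $O(\eta)$.

Therefore
$$P\big((1+|S|)1_{E^c}\big)-\bar h\le K(1+D_+)\eta+Q.\tag{11}$$

**Combining the two bounds.** Apply (8) to $h$ with $v=u\pm e_j/4$. This reads
$$P\big(1_E(1+\phi\pm S_j/4)e^{-\phi}\big)\ge1+\bar h-K\rho.$$
Combine this with (11), and use $1-(1+\phi)e^{-\phi}\ge\phi^2/3$ on $E$. We obtain
$$P\big((1+|S|)1_{E^c}\big)+\tfrac13P(1_E\phi^2)+\tfrac14\big|P(1_ESe^{-\phi})\big|\le K\rho+Q.\tag{12}$$

Next apply (8) to $h/2$ with $v=u/2$. Together with (11), it gives
$$\sum_E\sqrt{P_{ij}\mu_{ij}}\ge\mu\big((1+\phi/2)e^{h/2}\big)\ge1-K\rho-Q/2.$$
Hence $\sum_E(\sqrt{P_{ij}}-\sqrt{\mu_{ij}})^2\lesssim\rho+Q$. By Cauchy–Schwarz and (12), $|(P-\mu)(1_ES\phi)|\lesssim\rho+Q$.

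Finally, $|1-e^{-\phi}-\phi|\le\phi^2$ on $E$. So (12) yields
$$P(S)=P(1_ES\phi)+O(\rho+Q)=\mu(SS^\top)u+O(\rho+Q).$$
By Lemma 9, $|\mu(SS^\top)u-Hu|\lesssim(\nu+\eta)\|u\|_1$ and $Q\le u^\top Hu+K(\nu+\eta)\|u\|_1^2$. This proves (5). ∎

## B Proofs for Section 4

### B.1 The witness

Let $\Lambda=\lambda+\nu+|\bar S|+K_0B\rho$.

**Lemma 11.** Suppose that (5) holds, that $8K_0Bk\kappa\Lambda\le1$, and that $\epsilon\kappa\Lambda<\min_{j\in I}|\widehat A_j|$. Then (2), restricted to vectors supported in $I$, has a unique solution $A'$. It has the signs of $\widehat A$, and $|A'-\widehat A|\le\epsilon\kappa\Lambda$. The vector $z=-\nabla\mathcal L(A',\hat\pi_n)/\lambda$ satisfies, for $j\notin I$,
$$\big|z_j-z_j^*-\hat\pi_n(S_j^\perp)/\lambda\big|\le K_0MB(\rho+6k\kappa\Lambda^2)/\lambda.\tag{13}$$
If $|z_{I^c}|<1$, then $A'$ is the unique solution of (2). If $|z_{I^c}|>1$, no solution of (2) is supported in $I$.

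*Proof.* On the set $\mathcal K=\{u\in\mathbb R^I:|H_{II}u|\le2\Lambda\}$, we have $\|u\|_1\le2k\kappa\Lambda\le1/(4B)$ and $u^\top Hu\le4k\kappa\Lambda^2$. Thus
$$|R(u)|\le K_0B(\rho+6k\kappa\Lambda^2)\le K_0B\rho+\tfrac34\Lambda.$$
So the continuous map $u\mapsto H_{II}^{-1}(\bar S_I-\lambda\operatorname{sign}(\widehat A)_I-R_I(u))$ sends $\mathcal K$ into itself. Let $u$ be a fixed point, given by Brouwer's theorem. Then $A'=\widehat A+\frac\epsilon2u$ has the stated signs and error, and it satisfies the restricted optimality condition. Substituting $u$ into (5) gives (13).

Suppose that two restricted solutions differ by $v\ne0$. The loss is then affine between them, so the optimal coupling at their midpoint is optimal at both ends. It follows that $c_v$ is additive on the sample grid, and the gradient is constant along the direction $v$. Rescale $v$ so that $|H_{II}v|=2\Lambda$. Then (5) gives $2Hv=R(-v)-R(v)$, whence $4\Lambda\le\frac72\Lambda$, a contradiction.

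The last two claims follow from the optimality condition of (2). Indeed, if $A'$ solves (2), then every solution $A''$ satisfies $z\in\partial\|A''\|_1$. ∎

### B.2 Proof of Theorem 2

Assumption 2.3 gives $\sigma^2\le2B^2$. As $\kappa\ge\sigma^{-2}$, we get $\lambda_0\le2B/K$. By (4), $\rho$ is then small, and Proposition 3 applies.

Condition (4) also gives $\nu^2\le\lambda\lambda_0$ and $MB\rho\le\theta\gamma\lambda/K$. Hence $\Lambda\lesssim\lambda+\nu\le2\lambda_0$ and $\Lambda^2\lesssim\lambda\lambda_0$. For $K$ large, Lemma 11 applies, and the right side of (13) is at most $\theta\gamma/2$.

The variable $S_j^\perp1_{\mathcal B^c}$ is bounded by $MB$, and its mean is at most $MB\delta/n$ in absolute value. By Bernstein's inequality, with probability $1-K\delta$ and for all $j\notin I$,
$$|\hat\pi_n(S_j^\perp)|\le(1-|z_j^*|)\sqrt{2V\ell/n}+KMB\ell/n\le(1-\theta)(1-|z_j^*|)\lambda+\theta\gamma\lambda/4.$$
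So $|z_j|\le1-\theta\gamma/4$, and Lemma 11 concludes. ∎

### B.3 Proof of Proposition 4

We may assume that $X$ and $Y$ are the supports of $\alpha$ and $\beta$. We take $X_0=X$, $Y_0=Y$, and the continuous version of $p$.

The ratio $p(x,y)p(x',y')/(p(x,y')p(x',y))$ lies between $e^{\pm8\|\widehat A\|_1/\epsilon}$. Integrating over $x',y'$ gives $|\log p|\le8\|\widehat A\|_1/\epsilon$. This proves item 1, and gives the value of $D$ once $B\ge\|S\|_\infty$.

Since $p$ is bounded above and below, additive functions form a closed subspace of $L^2(\hat\pi)$. We let $S_j$ be the residual of the projection of $\mathbf C_j$ onto this subspace. Then $\sigma\le1$.

**Item 2.** This is a covering argument as in Stromme (2024). The function $\log p(\cdot,y)$ is $4L/\epsilon$-Lipschitz, so it oscillates by at most $1$ on each of the $m$ sets $X^l$. Choose $x^l\in X^l$. Take $b(y)=e\sum_lp(x^l,y)$, and $a=e/\alpha(X^l)$ on $X^l$.

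**Item 3.** We use Minty's parametrization, as Carlier, Pegon and Tamanini (2023) do for the entropic cost. Write $2c_{\widehat A}/\epsilon=\langle\tilde x,\tilde y\rangle$, where $\tilde x,\tilde y\in\mathbb R^r$ have norm at most $R'=R\sqrt{2\|\widehat A\|_{\rm op}/\epsilon}$. Let $x_y$ maximize $p(\cdot,y)$, and put $w_y=\tilde x_y+\tilde y$. For any $y,y'$,
$$\log\frac{p(x_y,y)}{p(x_{y'},y)}\le\log\frac{p(x_y,y)\,p(x_{y'},y')}{p(x_{y'},y)\,p(x_y,y')}=\langle\tilde x_y-\tilde x_{y'},\tilde y-\tilde y'\rangle\le\tfrac14\|w_y-w_{y'}\|_2^2.$$
The set $\{w_y\}$ has a $2$-net $\{w_{y^l}\}$ of size at most $(1+2R')^r$. Hence $\sup_xp(x,y)\le e\sum_lp(x_{y^l},y)$. This gives $b$, and $a$ is symmetric.

**The bound $B\lesssim N$.** Write $S_j=\mathbf C_j-\Delta$, where $\Delta=\phi(x)-\phi(y)$ and $\phi$ is defined on the disjoint union $X\sqcup Y$. Let $E_\tau$ be the set of pairs for which exactly one of $\phi(x),\phi(y)$ exceeds $\tau$. Since $S_j$ is orthogonal to $1_{\phi(x)>\tau}-1_{\phi(y)>\tau}$,
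$$\int_{E_\tau}|\Delta|\,d\hat\pi\le\hat\pi(E_\tau).$$
So the pairs with $|\Delta|\le2$ carry at least half the mass of $E_\tau$.

Let $\tau$ lie strictly between the essential extremes of $\phi$. Put $J=(\tau,\tau+2]$ and $v=\alpha(\phi\in J)+\beta(\phi\in J)$. A pair in $E_\tau$ or $E_{\tau+2}$ with $|\Delta|\le2$ has an endpoint with $\phi\in J$. Hence both sets have mass at most $2v$. Also $v>0$, because $p>0$. It follows that
$$\int|\Delta|\,(1_{\phi(x)\in J}+1_{\phi(y)\in J})\,d\hat\pi\le2v+\hat\pi(E_\tau)+\hat\pi(E_{\tau+2})\le6v.$$
So some point of $X\sqcup Y$ with $\phi\in J$ has conditional mean of $|\Delta|$ at most $6$. Its conditional law gives mass at least $1/2$ to $\{|\phi-\tau|\le14\}$. This set therefore has mass at least $1/2$ under $a\alpha+b\beta$, whose total mass is at most $2N$. There are at most $4N$ disjoint sets of this kind, so $\phi$ has oscillation $O(N)$.

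**The bound on $H$.** Here constants may depend on the dimensions, $\widehat A$ and the density bounds. Partition both spaces into cubes of side $\epsilon$. On a product $Q\times Q'$, the density $p$ is constant up to a bounded factor. Thus, for every additive $h$,
$$\hat\pi\big((x^\top Uy-h)^2\big)\gtrsim\sum_{Q,Q'}\hat\pi(Q\times Q')\operatorname{tr}(U^\top\Sigma_QU\Sigma_{Q'}),$$
where $\Sigma_Q,\Sigma_{Q'}$ are the covariances of $\alpha,\beta$ conditioned on the cubes. Discard the cubes whose mass is below a small multiple of their volume. This removes mass at most $1/4$ from each marginal. On each remaining cube, the conditional density is at most a constant over the volume, so the covariance is $\gtrsim\epsilon^2\,\mathrm{Id}$. The sum is therefore $\gtrsim\epsilon^4\|U\|_F^2$. ∎

### B.4 Proof of Proposition 5

Take $\delta=1/n$ in Proposition 3. Then $\rho=O(\log n/n)$ and $\Lambda=O(\lambda+\sqrt{\log n/n})$. In both regimes, Lemma 11 applies and the right side of (13) tends to $0$. The central limit theorem for $\sqrt n\,\hat\pi_n(S^\perp)$ gives the result. The boundary of the limiting event is null because $H\succ0$. ∎

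## C Proof of Theorem 6

### C.1 The first family

Let $\alpha$ and $\beta$ be uniform on $\{\pm1\}^s$ and $\{\pm1\}$. Take $\mathbf C_j=x_jy$ and $\widehat A=\frac\epsilon2\tau e_l$, with $l\in[s]$ and $\tau=K_1\lambda\le1$. Then
$$p=1+x_ly\tanh\tau,\qquad S_j=x_j(y-x_l\tanh\tau),\qquad H=(1-\tanh^2\tau)\,\mathrm{Id}.$$
The stated properties hold for a large constant $K_1$. Since $\mathrm{KL}(\hat\pi|\alpha\otimes\beta)\le\tau^2$, Fano's inequality bounds the error probability from below by $1-(n\tau^2+\log2)/\log s$. ∎

### C.2 The second family

Let $m$ be the integer part of a small constant multiple of $D$. Set
$$L=\lceil\log_2N\rceil,\qquad r=\lfloor N/(10L)\rfloor,\qquad w=K_1\lambda/m,$$
where $K_1$ is a large constant. By hypothesis, $m$ exceeds a large multiple of $\log(N/\lambda)$.

**The spaces.** Let $Y$ be the vertex set and $X$ the edge set of the following directed multigraph.

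- There is a *main path* of $m$ edges from $o$ to $o'$.
- There are two parallel edges $e_+,e_-$ from $o$ to a new vertex, and an edge $e_0$ from $o$ to another new vertex.
- There are $r$ *ladders*. Each has vertices $(l,b)$, with $0\le l\le L$ and $b\in\{0,1\}$. Its layer $l\ge1$ consists of the four edges $(l-1,b)\to(l,b')$. It also has an entry edge $o\to(0,0)$ and two exit edges $(L,b)\to o'$.

**The features.** Let $\omega_1(e_\pm)=\pm1$, and let $\omega_1=m$ on the exit edges that leave $(L,1)$. Let $\omega_2=1$ on the main path. All other values are zero. Set
$$\mathbf C_1(x,y)=\omega_1(x)1_{y=\mathrm{head}(x)}-4m\,1_{y\notin x},\qquad\mathbf C_2(x,y)=\omega_2(x)1_{y=\mathrm{head}(x)}.$$

**The instances.** Choose $\tau\in\{0,1\}$ and let $\widehat A=\frac\epsilon2(1,\tau)$. For each ladder, choose bits $b_1,\dots,b_L$ with sum $\tau$ modulo $2$. In layer $l$, only the two edges $(l-1,b)\to(l,b+b_l\bmod2)$ are *active*. All edges outside the layers are active.

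The active graph is connected, and has at most $N$ vertices and $N$ edges. Each ladder contains a *through strand* of $L+2$ edges from $o$ to $o'$, passing through $(L,\tau)$. Its other strand is attached only to $o'$.

The measure $\alpha$ gives mass $w$ to each main edge, $w/r$ to each active ladder edge, and $wm$ to each of $e_\pm$. The remaining mass, which is at least $1/2$, goes to $e_0$.

Define $g=-\tau j$ at the $j$-th vertex of the main path. Let $g=(1-2\tau)m$ on the vertices $(l,b)$ of the strands attached only to $o'$, and $g=0$ elsewhere. Then $|g|\le m$. On every active edge other than $e_\pm$,
$$g(\mathrm{head})-g(\mathrm{tail})=-(\omega_1+\tau\omega_2).$$
Let $\hat\pi$ have first marginal $\alpha$ and conditional laws $\hat\pi(y\mid x)\propto e^{\mathbf C_1+\tau\mathbf C_2+g(y)}$. It equals $\mathrm{Sink}(c_{\widehat A},\epsilon)$ for its own marginals.

Given $x$, the event $y\notin x$ has probability at most $Ne^{-2m}\le e^{-m}$. Let $\pi^0$ be obtained by conditioning each $\hat\pi(\cdot\mid x)$ on $y\in x$. Under $\pi^0$, the point $y$ is a uniform endpoint of $x$, except on $e_\pm$, where the head has odds $e^{\pm1}$.

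**The values of $N$ and $D$.** Take $X_0$ to be the set of active edges, and $Y_0=Y$. Since $p\le\min(1/\alpha(x),1/\beta(y))$, Assumption 2.1 holds with the given $N$. Every incident active pair has mass at least $w/(5r)$, and it follows that $|\log p|\lesssim m$.

**The scores under $\pi^0$.** For a label $\omega$ on the edges and a potential $\phi$ on the vertices, put $J(x)=\omega(x)-\phi(\mathrm{head})+\phi(\mathrm{tail})$. On incident pairs, the function
$$J(x)\big(1_{y=\mathrm{head}}-\pi^0(\mathrm{head}\mid x)\big)$$
differs from $\omega(x)1_{y=\mathrm{head}}$ by an additive function. It is the score under $\pi^0$ exactly when the flow $\alpha(x)\pi^0(\mathrm{head}\mid x)\pi^0(\mathrm{tail}\mid x)J(x)$ has zero divergence.

For $\omega_2$, this holds with $J=\varrho$ on the main path, $J=-\varrho$ on the through strands, and $J=0$ elsewhere, where $\varrho=m/(m+L+2)\ge1/2$. For $\omega_1+\tau\omega_2$, it holds with $\phi=-g$. This gives $J=\pm1$ on $e_\pm$ and $J=0$ elsewhere.

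The resulting score $S^0$ satisfies $|S^0|\le2$ on incident active pairs. Extended to $X_0\times Y$ with the same additive parts, it satisfies $|S^0|\lesssim m$. Its covariance under $\pi^0$ is
$$H^0=\begin{pmatrix}h_1+\tau h_2&-\tau h_2\\-\tau h_2&h_2\end{pmatrix},\qquad h_1=\frac{2e\,wm}{(1+e)^2},\qquad h_2=\frac{\varrho wm}4.$$

**The scores under $\hat\pi$.** Write $S_j=S_j^0-h$ with $h$ additive. Orthogonality gives
$$\hat\pi(h^2)=(\hat\pi-\pi^0)(S_j^0h)\lesssim me^{-m}\|h\|_\infty.$$
By connectedness, each value of $h$ is an alternating sum of at most $2N$ of its values on incident active pairs. So $\|h\|_\infty^2\lesssim N^2(r/w)\hat\pi(h^2)$. Together these give $\|h\|_\infty\le e^{-m/2}$, and hence $H=H^0+O(e^{-m/3})$.

It follows that $\sigma^2\asymp1/\kappa\asymp K_1\lambda$, $M\le2$ and $\gamma\ge1/2$. For a large universal $B$, Assumption 2.2 holds, and the integral in Assumption 2.3 is at most $e^{-m/2}\le(\lambda/N)^{10}$. Finally $\lambda_0\asymp K_1\lambda$, which exceeds $\lambda$ when $K_1$ is large.

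**Indistinguishability.** Given $\tau$, draw the bits uniformly subject to their parity constraints. Under $\pi^0$, the sample depends on $\tau$ and the bits only through the bits of the layers that it hits. If no ladder has all its layers hit, those bits are uniform for both values of $\tau$.

Each layer has mass $2w/r$. For $n\le r/(4w)$, some ladder has all its layers hit with probability at most
$$r(2nw/r)^L\le r2^{-L}\le1/10.$$
Returning to $\hat\pi$, the two mixtures are within total variation distance $1/10+2ne^{-m}\le1/3$. The support of $\widehat A$ determines $\tau$, so any estimator errs with probability at least $1/3$. It remains to note that $r/(4w)\gtrsim ND/(\lambda\log N)$. ∎

## D Proofs for the Gaussian setting

### D.1 Proof of Proposition 7

Use the singular vectors of $\widehat A$ as coordinates, and let $a_i$ be its singular values. Then $\hat\pi$ is a product of bivariate standard normal laws, with correlations $\varrho_i\ge0$ given by $\varrho_i/(1-\varrho_i^2)=2a_i/\epsilon$. In particular, $(1-\varrho_i)^{-1}\lesssim1+a_i/\epsilon$. Let $\zeta\in\mathbb R^{2d}$ be the whitened version of $(x,y)$.

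Conditional expectations preserve even polynomials of degree at most two. So $S_j$ is the residual of $\mathbf C_j$ after projection onto the additive polynomials of this type. Thus $S_j=\zeta^\top Q_j\zeta-\operatorname{tr}Q_j$ with $\|Q_j\|_F\le\sigma$. This gives
$$\mathbb Ee^{|S_j|/(K\sigma)}\le2,\qquad|S|\lesssim\sigma(\|\zeta\|_2^2+d).$$

Take for $X_0=Y_0$ the ball of squared radius $K(d+t)$, and take $B=K\sigma t$. Assumption 2.3 follows from these tail bounds and Cauchy–Schwarz. On $X_0\times Y_0$ we have $\|\zeta\|_2^2\lesssim T$, which gives $|\log p|+|S|/B\lesssim T$. The proof of Proposition 4, item 3, applies on $X_0\times Y_0$ and bounds $N$. ∎

### D.2 Proof of Theorem 8

Constants may now depend on $d$, $\widehat A$ and $\xi$. Let $\mathsf L=\log(1/\epsilon)$, and write $u\prec v$ if $u\le\mathsf L^{O(1)}v$.

**The case $\xi<d/2$.** Up to a constant independent of $A$, the loss equals
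$$\mathcal L^+(A)=\max_P\Big[(P-\hat\pi_n)(c_A)-\frac\epsilon2\sum_{i,j}P_{ij}\log(nP_{ij})\Big],$$
where $P$ ranges over the couplings of the empirical marginals. Choosing $P=\hat\pi_n$ shows that $\mathcal L^+\ge0$.

Let $0<b\le1/4$ and $r_{ij}=(x_i-y_j)^\top\widehat A(x_i-y_j)/\epsilon$. The array $2c_{b\widehat A}/\epsilon$ equals $b(r_{ii}-r_{ij})$ up to an additive array. The inequality $\log y\le y-1$ then gives
$$\mathcal L^+(b\widehat A)\le\frac\epsilon{2n}\sum_{i\ne j}e^{b(r_{ii}-r_{ij})}.$$
Given $(x_i,y_i)$, the mean of $e^{-br_{ij}}$ is $O_b(\epsilon^{d/2})$. Since $2(1-\varrho_i)\le\epsilon/a_i$, the variable $r_{ii}$ is dominated by a $\chi^2_d$ variable, so $\mathbb Ee^{br_{ii}}=O(1)$.

Comparing the objective (2) at $A_n$ and at $b\widehat A$, we obtain
$$\mathbb E\|A_n\|_1\le b\|\widehat A\|_1+O_b(n\epsilon^{d/2}\mathsf L^2).$$
Let $\epsilon\to0$, and then $b\to0$.

**The case $\xi>d/2$: reduction.** In the eigenbasis of $\widehat A$, the projection of $x_iy_j+x_jy_i$ onto additive functions is $\frac{\varrho_i+\varrho_j}{1+\varrho_i\varrho_j}(x_ix_j+y_iy_j)$, up to a constant. For symmetric $U$, the score of $x^\top Uy$ therefore has variance
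$$\sum_{i,j}U_{ij}^2\frac{(1-\varrho_i^2)(1-\varrho_j^2)}{1+\varrho_i\varrho_j}\sim\frac{\epsilon^2}8\operatorname{tr}(\widehat A^{-1}U\widehat A^{-1}U).$$
So $\sigma\asymp\epsilon$, $\kappa\asymp\epsilon^{-2}$ and $M,\gamma\asymp1$.

Take $\delta=\epsilon$ and $\theta=1/2$. Then $B\asymp\epsilon\mathsf L$ and $\lambda_0\asymp\epsilon/\mathsf L$, and the first two terms of (4) are $\prec1$. Let $\varsigma=\min(\xi-d/2,1)/4$, so that $\eta\prec\epsilon^{4\varsigma}$.

By the argument of Section B.2, it suffices to prove (5) with $\rho=\epsilon^{\varsigma/2}$. We have $p(x,y)\lesssim\epsilon^{-d/2}e^{\|x\|^2/2}$, so $D_+\prec1$ and (11) is already strong enough. It remains to prove (8) with this $\rho$, for the arrays $h$ and $h/2$ of Section A.3. As before, we normalize $B=1$ and fix $v=\pm e_j/2$.

The two properties of these arrays that we use are
$$\|f\|_\infty+\|g\|_\infty\prec1/\epsilon,\qquad\max_ih_{ii}\prec1.$$
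The first holds because $D\prec1/\epsilon$. The second holds with probability tending to one, because $P_{ii}\le1/n$ and $\hat\pi(p\le n^{-2})\le n^{-2}$.

**Localization.** Define $R_0$ by $e^{-R_0^2/2}=\epsilon^\varsigma$. Call a pair *near* if $\|x-y\|^2\le K_2\epsilon\mathsf L$, where $K_2$ is a large constant. Put
$$\chi_0(x)=e^{-\mathsf L^2(\|x\|-R_0)_+},\qquad\chi(x,y)=\chi_0(x)\chi_0(y)\,1\{(x,y)\text{ is near and }\|x\|,\|y\|\le R_0+2\}.$$
On the support of $\chi$ we have $\|\zeta\|^2\lesssim\mathsf L$ and $\epsilon^{-d/2}e^{\|x\|^2/2}\le\epsilon^{-d/2-2\varsigma}$. Enlarge the constants in $B$ and $X_0$, and take for $a,b$ the smallest envelopes of $p$. The support of $\chi$ is then contained in $\mathcal G$. Set
$$\mu'=\chi(1+v\cdot S)\mu,\qquad\Xi=\chi\hat\pi_n-\mu',$$
where $\hat\pi_n$ is viewed as a measure on the diagonal of $[n]^2$.

Tile $\mathbb R^d$ by cubes of side $\sqrt\epsilon$. Call a cube *inner* if it meets the ball of radius $R_0+1$. For an inner cube $Q$, let $w_Q=\alpha(Q)$, and let $\chi_Q$ be the value of $\chi_0^2$ at its centre. Then $nw_Q\ge\epsilon^{-2\varsigma}$.

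For near pairs with $x\in Q$, we have $\chi=\chi_Q(1+O(\sqrt\epsilon\,\mathsf L^3))$ and $p\lesssim1/w_Q$. If $y$ lies in $Q$ or in a cube touching $Q$, then $p\asymp1/w_Q$. Outside the inner cubes, $\chi\le e^{-\mathsf L^2}$, which is smaller than any power of $\epsilon$.

**Concentration.** With probability tending to one, all $(x_i,y_i)$ are near, $\hat\pi_n(1-\chi)\prec\epsilon^\varsigma$, and the following hold for all inner cubes $Q,Q'$.

(a) The numbers of $x_i$ and of $y_j$ in $Q$ are both $\asymp nw_Q$.

(b) Each row of $\Xi$ with $x_i\in Q$, and each column with $y_j\in Q$, has a sum of absolute value $\prec\epsilon^\varsigma\chi_Q/n$.

(c) $|\Xi(Q\times Q')-\Xi(Q'\times Q)|\prec\epsilon^\varsigma\chi_Qw_Q$. The left side is zero unless the two cubes contain a near pair.

All three follow from Bernstein's inequality and a union bound, since the relative errors are $\prec(nw_Q)^{-1/2}\le\epsilon^\varsigma$. For (b), condition on $x_i$ and use $\int p(1+v\cdot S)(x_i,\cdot)\,d\beta=1$. Pairs that are not near contribute at most $\epsilon$ to this integral. For (c), apply the inequality to each row and then across rows. The expectations cancel because $p$, $S$ and $\chi$ are symmetric in $(x,y)$.

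**A local Poincaré inequality.** Let $\phi_Q$ be the average of $f_i$ over $x_i\in Q$. Let $\phi$ equal $\phi_Q$ on each inner cube, and zero elsewhere. Decompose
$$h_{ij}=[f_i-\phi(x_i)]+[g_j+\phi(y_j)]+[\phi(x_i)-\phi(y_j)].$$
Apply (b) to the first two terms and (c) to the third. This gives
$$|\Xi(h)|\prec\epsilon+\epsilon^\varsigma\sum_Q\chi_Qw_Q\Big(\operatorname*{avg}_{x_i\in Q}|f_i-\phi_Q|+\operatorname*{avg}_{y_j\in Q}|g_j+\phi_Q|+\sum_{Q'\text{ near }Q}|\phi_Q-\phi_{Q'}|\Big),$$
where the sums run over inner cubes.

For equal or touching inner cubes, let $e_{QQ'}$ be the average of $|h_{ij}|$ over $x_i\in Q$ and $y_j\in Q'$. By Jensen's inequality, the two averages in the display are at most $2e_{QQ}$ and $e_{QQ}$. Likewise $|\phi_Q-\phi_{Q'}|\le e_{QQ'}+e_{Q'Q'}$.

Two near inner cubes are joined by a chain of $O(\sqrt{\mathsf L})$ touching inner cubes. Along this chain, $\chi_Qw_Q$ varies by a bounded factor, and each link is used by $\prec1$ chains.

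The diagonal terms in $e_{QQ'}$ are controlled by the off-diagonal ones, by averaging the identity $h_{ii}=h_{il}+h_{ki}-h_{kl}$ over $k,l$ and using (a). The off-diagonal pairs have $\mu'_{ij}\gtrsim\chi_Q/(n^2w_Q)$. Hence $\sum\chi_Qw_Qe_{QQ'}\lesssim\mu'(|h|)$, and
$$|\Xi(h)|\prec\epsilon+\epsilon^\varsigma\mu'(|h|).$$

**End of the proof.** Let $\rho=\epsilon^{\varsigma/2}$. For all real $h$, we have $e^h\ge1+h+\rho(|h|-1)$. By (b), $\mu'(1)\ge1-\rho$. Since $\max_ih_{ii}\prec1$, we also have $\hat\pi_n(\chi h)\ge\bar h-\rho$. For small $\epsilon$, it follows that
$$\mu\big((1+v\cdot S)e^h\big)\ge\mu'(e^h)\ge(1-\rho)\mu'(1)+\hat\pi_n(\chi h)-\Xi(h)+\rho\,\mu'(|h|)\ge1+\bar h-4\rho.$$
The same argument applies to $h/2$. This is (8), and so (5) holds with $\rho=\epsilon^{\varsigma/2}$. Section B.2 now gives sign recovery with probability tending to one, together with $|A_n-\widehat A|\lesssim\epsilon\kappa(\lambda+\nu)\to0$. ∎
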